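\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}

\title[The forbidden region for arbitrary Gaussian Taylor series]{Zeros on the Hole Event and the Forbidden Region for Gaussian Taylor Series with Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
\[
f(z)=\sum_{n\ge0}\xi_na_nz^n,\qquad a_0=1,
\]
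be a transcendental entire function with independent standard complex Gaussians $\xi_n$ and arbitrary coefficients $a_n\ge0$. We determine the distribution of the zeros of $f$ conditioned on having no zeros in $\{|z|\le r\}$. For $r$ outside a deterministic set of finite logarithmic measure, smooth linear statistics of the conditioned zeros agree with those of the unconditioned series
\[
\sum_{n\ge0}\xi_n\min(a_n,r^{-n})z^n,
\]
with a mean error $O(\log^7\nu(r))$, where $\nu(r)=\max\{n: a_nr^n\ge1\}$. It follows that the forbidden region of Ghosh and Nishry is universal: about $\nu(r)$ zeros gather on the boundary of the hole, and they are surrounded by an annulus with only polylogarithmically many zeros. If $f$ has order $\rho$ and $1<K<e^{1/\rho}$, this annulus reaches $|z|=Kr$ for a set of $r$ of lower logarithmic density at least $1-\rho\log K$. The constant $e^{1/\rho}$ is sharp.
\end{abstract}

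\maketitle

\section{Introduction}

Throughout the paper
\[
f(z)=\sum_{n=0}^\infty\xi_na_nz^n,
\]
where the $\xi_n$ are independent standard complex Gaussians. About the coefficients $a_n\ge0$ we assume only that $a_0=1$, that $a_n^{1/n}\to0$, and that infinitely many of them are non-zero. Let $H_r$ be the event that $f$ has no zeros in $\{|z|\le r\}$. Nishry \cite{Ni} proved that
\[
-\log\PP(H_r)=(1+o(1))S(r),\qquad S(r)=2\sum_{n\ge0}\log^+(a_nr^n),
\]
as $r\to\infty$ outside a set of finite logarithmic measure. Our aim is to find, in the same generality, where the zeros are when $H_r$ occurs.

Put
\[
\nu(r)=\max\{n: a_nr^n\ge1\},\qquad f_r(z)=\sum_{n\ge0}\xi_n\min(a_n,r^{-n})z^n,
\]
and $\sigma_r(s)^2=\sum_n\min(a_n,r^{-n})^2s^{2n}$. We write $n_f(\varphi)$ for the sum of a function $\varphi$ over the zeros of $f$, and $n_f(s)$ for the number of zeros in $\{|z|\le s\}$. The mean distribution of the zeros of $f_r$ is given by the Edelman--Kostlan formula (see \cite{HKPV}):
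\begin{equation}\label{eq:EK}
\Ex\, n_{f_r}(\varphi)=\frac1{2\pi}\int_\C\log\sigma_r(|z|)\,\Delta\varphi(z)\,dA(z),\qquad\varphi\in C_c^2(\C),
\end{equation}
where $dA$ is the area measure. The main result says that conditioning on $H_r$ has the same effect on the zeros as replacing $f$ by $f_r$.

\begin{thm}\label{thm:main}
There are an absolute constant $C$ and a set $E\subset[1,\infty)$, determined by the sequence $\{a_n\}$, with $\int_Edt/t<\infty$, such that the following holds for every $r\in[1,\infty)\setminus E$, with $\nu=\nu(r)$. For every $z\in\C$,
\begin{equation}\label{eq:main1}
\Ex\Big[\,\Big|\log\frac{|f(z)|}{\sigma_r(|z|)}\Big|\ \Big|\ H_r\Big]\le C\log^7\nu .
\end{equation}
For every $\varphi\in C_c^2(\C)$,
\begin{equation}\label{eq:main2}
\Ex\Big[\,\big|n_f(\varphi)-\Ex\, n_{f_r}(\varphi)\big|\ \Big|\ H_r\Big]\le C\log^7\nu\cdot\|\Delta\varphi\|_{L^1(\C)} .
\end{equation}
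For every $s>0$ and $0\le x\le\sqrt\nu$,
\begin{equation}\label{eq:main3}
\PP\Big(\int_0^{2\pi}\Big|\log\frac{|f(se^{i\theta})|}{\sigma_r(s)}\Big|\frac{d\theta}{2\pi}>C(\log^7\nu+x)\ \Big|\ H_r\Big)\le2e^{-x}.
\end{equation}
\end{thm}

The norm $\|\Delta\varphi\|_{L^1}$ is invariant under translations and dilations, so \eqref{eq:main2} applies at every scale and everywhere in the plane. For functions of finite order, $\log\nu(r)=O(\log r)$.

To describe the zeros near the hole, define
\begin{equation}\label{eq:gamma}
\gamma(r)=\inf_{n>\nu(r)}\frac{\log\nu(r)-\log(a_nr^n)}{n-\nu(r)} .
\end{equation}
The annulus $\{r<|z|<re^{\gamma(r)}\}$ turns out to be almost free of zeros.

\begin{thm}\label{thm:gap}
The set $E$ can be chosen so that the following also holds.

\textup{(a)} For $r\notin E$ we have $\gamma(r)\ge1/(2\log^2\nu)$, and for $1/\nu\le\eps\le\gamma(r)/2$,
\[
\Ex\Big[\max_{\eps\le t\le\gamma(r)-\eps}\big|n_f(re^t)-\nu\big|\ \Big|\ H_r\Big]\le\frac{C\log^7\nu}{\eps}.
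\]

\textup{(b)} If $\sum a_nz^n$ has order $\rho\in[0,\infty)$ and $1<K<e^{1/\rho}$, then the set of $r\notin E$ with $e^{\gamma(r)}\ge K$ has lower logarithmic density at least $1-\rho\log K$.
\end{thm}

For $a_n=1/\sqrt{n!}$, the conditional distribution of the zeros and the forbidden region $\{r<|z|<\sqrt e\,r\}$ were found by Ghosh and Nishry \cite{GN}, in answer to a question of Nazarov and Sodin. Their error term for the conditional mean of a linear statistic is $O(r\log^2r)$, and they bound the mean number of zeros in the bulk of the forbidden region by $O(r^{1+\delta})$ for every $\delta>0$. Du \cite{Du} extended their method to $a_n=\Gamma(2(n+1)/\beta)^{-1/2}$, with the error $O(r^{\beta/2}\log^2r)$. In both papers the error is of size $\nu^{1/2+o(1)}$. These papers also treat deficits and excesses of zeros, which we do not consider. Holes of other shapes, for $a_n=1/\sqrt{n!}$, were studied by Nishry and Wennman \cite{NW}.

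Theorems \ref{thm:main} and \ref{thm:gap} require no regularity of the coefficients, and they replace the square root of $\nu$ by a power of its logarithm. For $a_n=(n!)^{-1/\rho}$, which includes the case of \cite{GN}, the set $E$ is bounded and the error is $O(\log^4r)$. This example also shows that $e^{1/\rho}$ cannot be increased (Section \ref{sub:example}). We have not tried to optimize the exponents $7$ and $4$.

The method of \cite{GN} starts from the explicit joint density of the zeros of a Taylor polynomial. If some coefficients vanish, no such density exists. We work in the space of coefficients instead, where the zero-free polynomials form a pseudoconvex domain, and our main tool is the Ohsawa--Takegoshi extension theorem with the sharp constant. The idea of using a circular symmetry to turn $L^2$ estimates into inequalities for volumes goes back to Berndtsson \cite{Be}. The passage from the logarithmic potential to linear statistics is the one used in Offord's estimate (see \cite{So}).

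\section{Preliminaries}

\subsection{Notation and assumptions}

The letter $C$ stands for positive absolute constants, not necessarily the same ones. Let $\D$ be the closed unit disk. For an entire function $g$ and $h>0$ we put
\[
\|g\|=\max_\D|g|,\qquad m(g)=\min_\D|g|,\qquad m_h(g)=\min_{|z|\le e^{-h}}|g(z)|.
\]
The mean of a function $u$ over the circle $\{|z|=s\}$ is denoted by $\avg us$.

When $r$ is fixed, we rescale the hole to $\D$ and write $\nu=\nu(r)$, $\gamma=\gamma(r)$, $S=S(r)$, $H=H_r$, and
\begin{gather*}
b_n=a_nr^n,\qquad c_n=b_n\xi_n,\qquad\Lambda=\{n\ge1: b_n\ge1\},\\
F(z)=f(rz)=\sum_{n\ge0}c_nz^n,\qquad P_n(z)=\sum_{i=0}^nc_iz^i,\qquad\sigma(z)=\sigma_r(r|z|).
\end{gather*}
Thus $H=\{m(F)>0\}$, $\nu=\max\Lambda$, and $\sigma(z)\ge\max(1,|z|^\nu)$. The hole events of the Taylor polynomials and their probabilities are
\[
A_n=\{m(P_n)>0\},\qquad Z_n=\PP(A_n)>0,\qquad Z_0=1.
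\]

\subsection{A growth lemma}

The following is a form of F.~Riesz's rising sun lemma.

\begin{lem}\label{lem:growth}
Let $g$ be non-decreasing and right-continuous on $[t_0,\infty)$, let $0\le\alpha<\kappa$, and suppose that $g(t)\le\alpha t+O(1)$. Then the set
\[
\mathcal G=\{t\ge t_0: g(t+h)-g(t)\le\kappa h\text{ for all }h>0\}
\]
satisfies $|\mathcal G\cap[t_0,t_1]|\ge(1-\alpha/\kappa)t_1-O(1)$ as $t_1\to\infty$.
\end{lem}

\begin{proof}
The function $\psi(t)=\sup_{x\ge t}(g(x)-\kappa x)$ is finite and non-increasing. It is $\kappa$-Lipschitz because $g$ is non-decreasing. If $t\notin\mathcal G$, then $\psi(t)>g(t)-\kappa t$, and by right-continuity $\psi$ is constant on some interval $[t,t+\eta]$. Hence $\psi'=0$ almost everywhere outside $\mathcal G$, and
\[
\kappa\,|\mathcal G\cap[t_0,t_1]|\ge\psi(t_0)-\psi(t_1)\ge(\kappa-\alpha)t_1-O(1).\qedhere
\]
\end{proof}

\subsection{Definition of the exceptional set}

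The coefficients $b_n$ that lie slightly below $1$ need separate control. We measure them by the non-decreasing function
\[
W(y)=\sum_{n\le2\nu,\ b_n<1}\log(1+b_n^2e^y),
\]
and we put
\[
L=L(r)=\log^2\nu+W(100\log^2\nu).
\]

\begin{defn*}
A radius $r\ge1$ is \emph{normal} if
\[
\nu\ge\nu_0,\qquad\gamma\ge\frac1{2\log^2\nu},\qquad L\le\log^7\nu,
\]
where $\nu_0$ is a sufficiently large absolute constant. The set $E$ consists of all other $r\ge1$.
\end{defn*}

By \eqref{eq:gamma} we have $b_n\le\nu e^{-\gamma(n-\nu)}$ for $n>\nu$. Therefore, for normal $r$,
\begin{equation}\label{eq:tail}
\sum_{n>2\nu}b_n\le e^{-\nu^{2/3}},\qquad\sigma(1)^2\le2\nu+2 .
\end{equation}

\begin{lem}\label{lem:E}
The set $E$ has finite logarithmic measure.
\end{lem}

\begin{proof}
The function $\nu(r)$ is non-decreasing, right-continuous and unbounded, so the first condition fails only on a bounded set.

For the second condition, let $n>\nu$ with $a_n>0$, and put $h_n=-n^{-1}\log b_n>0$. Then
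\begin{equation}\label{eq:hn}
\nu(re^{h_n})\ge n,\qquad\gamma\ge\inf_{n>\nu,\ a_n>0}\frac{nh_n}{n-\nu}.
\end{equation}
Apply Lemma \ref{lem:growth} to $g(t)=-1/\log\nu(e^t)$, with $\alpha=0$ and $\kappa=1$. The complement of $\mathcal G$ has finite measure. Let $\log r\in\mathcal G$ and write $x=\log(n/\nu)$. Then $h_n\ge1/\log\nu-1/\log n$ and $(n-\nu)/n\le\min(1,x)$, so that
\[
\frac{nh_n}{n-\nu}\ge\frac{\max(1,x)}{\log\nu\,(\log\nu+x)}\ge\frac1{2\log^2\nu}.
\]

For the third condition, define for integers $k\ge1$
\[
W_k(t)=\sum_{1\le n\le2e^k}\one_{\{a_ne^{nt}<1\}}\log\big(1+a_n^2e^{2nt+100k^2}\big).
\]
If $e^{k-1}\le\nu(r)<e^k$, then $L(r)\le k^2+W_k(\log r)$. Moreover,
\[
\int_{-\infty}^\infty W_k(t)\,dt\le\sum_{1\le n\le2e^k}\frac1{2n}\int_0^\infty\log\big(1+e^{100k^2-x}\big)\,dx\le Ck^5 .
\]
So the set $\{t: W_k(t)>k^{13/2}\}$ has measure at most $Ck^{-3/2}$. The union of these sets has finite measure. If $\log r$ is large and lies outside this union, then $L(r)\le\log^7\nu$.
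\end{proof}

\subsection{Gaussian distributions}

We use three standard facts. First, since $1-e^{-x}\ge x/(1+x)$,
\begin{equation}\label{eq:small}
\PP(|c_n|\le\eta)\ge(1+b_n^2/\eta^2)^{-1},\qquad\eta>0.
\end{equation}
Second, $A_n$ depends only on the direction of the vector $(\xi_0,\dots,\xi_n)$, and so
\begin{equation}\label{eq:indep}
|\xi_0|^2+\dots+|\xi_n|^2\ \text{ is independent of }A_n.
\end{equation}
Third, regard events as sets of sequences $(\xi_n)$. The Cameron--Martin formula and the inequality $\cosh x\ge1$ give, for every event $B$ and every $v\in\ell^2$,
\begin{equation}\label{eq:shift}
\PP(B+v)+\PP(B-v)\ge2\exp(-\|v\|_{\ell^2}^2)\,\PP(B).
\end{equation}

\subsection{Strategy of the proof}

We prove the estimates of Theorems \ref{thm:main} and \ref{thm:gap} for all normal $r$, with $L$ in place of $\log^7\nu$. The central step is to show that, given $H$, the function $|F|$ is typically at least $e^{-CL}$ on all of $\D$. Once this is known, the coefficients can be perturbed without destroying the hole, and the theorems follow (Sections \ref{sec:cond} and \ref{sec:gap}).

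We add the coefficients one at a time and follow the costs $\log(Z_{j-1}/Z_j)$. Section \ref{sec:poly} shows that if a coefficient $j\in\Lambda$ is cheap to add, then $P_j$ is unlikely to be very small on $\D$, given $A_j$. In that case the \emph{later} coefficients are, on average, almost as cheap, with an additive loss $O(\log\nu)$. This lets us pass at least half of the remaining indices in one step. After $O(\log\nu)$ steps few indices remain, and they are handled together (Section \ref{sec:min}).

\section{Bounds for Zero-Free Gaussian Polynomials}\label{sec:poly}

The results of this section do not need $r$ to be normal. Let
\[
P_n^*(w)=w^nP_n(1/w)=c_0w^n+c_1w^{n-1}+\dots+c_n .
\]

\begin{prop}\label{prp:poly}
Let $n\ge1$ and $R,\eps>0$. Then $Z_n\le Z_{n-1}$, and
\begin{equation}\label{eq:poly3}
\int_{|w|<R}|w|^{2n}\,\PP\big(A_{2n},\,|P_{2n}^*(w)|<\eps\big)\,dA\le\int_{|w|<R}|w|^{2n}\,\PP\big(A_n,\,|w^nP_n^*(w)|<\eps\big)\,dA .
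\end{equation}
If $b_n>0$, then also
\begin{gather}
\PP(A_n,\,|c_n|<\eps)\le\eps^2b_n^{-2}Z_{n-1},\label{eq:poly1}\\
\int_{|w|<R}\PP\big(A_n,\,|P_n^*(w)|<\eps\big)\,dA\le\pi R^2\eps^2b_n^{-2}Z_{n-1}.\label{eq:poly2}
\end{gather}
\end{prop}

We use the Ohsawa--Takegoshi theorem \cite{OT} with the sharp constant found by B\l ocki \cite[Theorem 1]{Bl}; see also \cite{GZ,BL}.

\begin{thm*}
Let $X\subset\{|x_1|<R\}\times\C^{d-1}$ be a pseudoconvex domain, let $\phi$ be plurisubharmonic on $X$, and let $X_0=X\cap\{x_1=0\}$. Every holomorphic function $g$ on $X_0$ has a holomorphic extension $\Psi$ to $X$ with
\[
\int_X|\Psi|^2e^{-\phi}\le\pi R^2\int_{X_0}|g|^2e^{-\phi},
\]
where both integrals are taken with respect to Lebesgue measure.
\end{thm*}

Give the coordinates of $\C^d$ positive integer \emph{weights} $k_1,\dots,k_d$, and write $\lambda\cdot x=(\lambda^{k_1}x_1,\dots,\lambda^{k_d}x_d)$. A polynomial $g$ has weight $k$ if $g(\lambda\cdot x)=\lambda^kg(x)$. We call an open set $X$ \emph{admissible} if it is pseudoconvex and $\lambda\cdot X\subset X$ whenever $|\lambda|\le1$. If $X$ is admissible, so is its slice by a coordinate hyperplane, and so is $X\cap\{|g|<\eps\}$ for any polynomial $g$ of some weight. A non-empty admissible set is connected and contains the origin.

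\begin{lem}\label{lem:slice}
Let $X$ be admissible and let $\phi=\sum_{i\ge2}t_i|x_i|^2$ with $t_i\ge0$. Let $g$ be a monomial in $x_2,\dots,x_d$ of weight $k$, where $0\le k<k_1$. Let $\chi\ge0$ be an integrable, radial, non-increasing function on $\C$. Then
\[
\int_X\chi(x_1)|g|^2e^{-\phi}\le\int_\C\chi\,dA\cdot\int_{X\cap\{x_1=0\}}|g|^2e^{-\phi}.
\]
\end{lem}

\begin{proof}
For $d=1$ the last integral is a point evaluation and the claim is trivial. In general, $\chi$ is a superposition of indicators of disks, so we may take $\chi=\one_{\{|x_1|<R\}}$. Replace $X$ by $X\cap\{|x_1|<R\}$, which we may assume to be non-empty. Let $\Psi$ be the extension of $g$ given by the theorem, and put
\[
\Psi_k(x)=\int_0^{2\pi}e^{-ik\theta}\,\Psi(e^{i\theta}\cdot x)\,\frac{d\theta}{2\pi}.
\]
The maps $x\mapsto e^{i\theta}\cdot x$ preserve $X$, $\phi$ and Lebesgue measure. Hence $\Psi_k$ is an extension of $g$ whose norm does not exceed that of $\Psi$. The Taylor series of $\Psi_k$ at the origin contains only monomials of weight $k$. Since $k<k_1$, none of them involves $x_1$. Thus $\Psi_k=g$ near the origin, and therefore on all of $X$.
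\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:poly}]
We prove each inequality conditionally on $c_0\ne0$ and then integrate over $c_0$. The coordinates are the $c_i$ with $i\ge1$ and $b_i>0$; the other $c_i$, $i\ge1$, vanish. We give $c_i$ the weight $i$ and $w$ the weight $1$. Then $P_n^*(w)$ is a polynomial of weight $n$ in $(w,c)$.

Let $\Omega_n$ be the open set of coefficient vectors for which $P_n$ has no zeros in $\D$. It is an intersection of complements of complex hyperplanes, and hence it is pseudoconvex. The map $c\mapsto\lambda\cdot c$ replaces $P_n(z)$ by $P_n(\lambda z)$. So $\Omega_n$ is admissible. In each use of Lemma \ref{lem:slice} below, $\phi$ is the sum of $|c_i|^2/b_i^2$ over the coordinates $c_i$ other than $x_1$.

If $b_n=0$, then $Z_n=Z_{n-1}$. If $b_n>0$, take $X=\Omega_n$, $x_1=c_n$ and $g=1$. The slice is $\Omega_{n-1}$. Choosing $\chi$ to be the density of $c_n$ gives $Z_n\le Z_{n-1}$. Choosing $\chi=(\pi b_n^2)^{-1}\one_{\{|x_1|<\eps\}}$ gives \eqref{eq:poly1}.

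Next, consider the admissible set
\[
X_n=\{(w,c): |w|<R,\ c\in\Omega_n,\ |P_n^*(w)|<\eps\}.
\]
Apply the lemma with $x_1=w$, $g=1$ and $\chi=\one_{\{|w|<R\}}$. Since $P_n^*(0)=c_n$, the left side of \eqref{eq:poly2} is at most $\pi R^2\,\PP(A_n,|c_n|<\eps)$. Now \eqref{eq:poly1} gives \eqref{eq:poly2}.

Finally, take $X_{2n}$ and $g=w^n$. Every coordinate $c_i$ with $n<i\le2n$ has larger weight than $g$. Apply the lemma to these coordinates one after another, each time with $\chi$ the density of $c_i$. When all of them have been set to zero, $\Omega_{2n}$ has become $\Omega_n$ and $P_{2n}^*$ has become $w^nP_n^*$. This is \eqref{eq:poly3}.
\end{proof}

Almost surely $P_n\to F$ uniformly on $\D$, so on $H$ the events $A_n$ occur for all large $n$. Since $Z_n$ is non-increasing, we obtain
\begin{equation}\label{eq:HZ}
\PP(H)\le Z_n\qquad\text{for all }n.
\end{equation}

\section{Lower Bound for the Minimum Modulus}\label{sec:min}

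From now on $r$ is normal. This section is devoted to the following estimate.

\begin{prop}\label{prp:min}
For every $\eps>0$,
\[
\PP\big(m(P_{2\nu})\le\eps\ \big|\ A_{2\nu}\big)\le e^{CL}\eps^{1/3}.
\]
\end{prop}

We define the normalized costs
\[
y_j=\log\frac{8\nu Z_{j-1}}{b_j^2Z_j}\quad(j\in\Lambda),\qquad y_0=0,\qquad T=\log\frac{Z_\nu}{Z_{2\nu}} .
\]
All of them are non-negative. For $T$ this follows from Proposition \ref{prp:poly}. Let $j\in\Lambda$. On $A_j$ all zeros of $P_j^*$ lie in the open unit disk, and so $|c_j|<|\xi_0|$. By \eqref{eq:indep} and Markov's inequality, $\PP(|\xi_0|^2\le4\nu\mid A_j)\ge1/2$. Hence \eqref{eq:poly1} gives $Z_j/2\le4\nu b_j^{-2}Z_{j-1}$, that is, $y_j\ge0$.

\subsection{From the cost to the minimum modulus}

\begin{lem}\label{lem:dip}
Let $0<h\le1/(4\nu^2)$, $\eps>0$, $j\in\Lambda$ and $1\le n\le2\nu$. Then
\begin{gather}
\PP\big(A_j,\ m_h(P_j)\le\eps\big)\le C\nu^2h^{-2}\,\eps^2e^{y_j}Z_j,\label{eq:dip1}\\
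\PP\big(A_{2\nu},\ m_h(P_{2\nu})\le\eps\big)\le C\nu^2h^{-2}\,\eps\, e^{y_\nu}Z_\nu,\label{eq:dip2}\\
\PP\big(m(P_n)>\eps\big)\ge e^{-hn(n+1)}\,\PP\big(m_h(P_n)>\eps\big).\label{eq:dilate}
\end{gather}
\end{lem}

\begin{proof}
Suppose that $A_n$ occurs and $m_h(P_n)\le\eps$. By the minimum principle there is a point $w_0$ with $|w_0|=e^h$ and $|P_n^*(w_0)|\le e^{nh}\eps$. The $n$ zeros of $P_n^*$ lie in the unit disk, at distance at least $h$ from $w_0$. Therefore
\[
|P_n^*(w)|\le(1+1/n)^ne^{nh}\eps<8\eps\qquad\text{for }|w-w_0|\le h/n .
\]
This disk lies in $\{1\le|w|<R\}$, where $R=e^{2h}$. By Fubini's theorem, for every $k\ge0$,
\begin{equation}\label{eq:area}
\PP\big(A_n,\ m_h(P_n)\le\eps\big)\le\frac{n^2}{\pi h^2}\int_{|w|<R}|w|^{2k}\,\PP\big(A_n,\,|P_n^*(w)|<8\eps\big)\,dA .
\end{equation}
Take $n=j$ and $k=0$, and use \eqref{eq:poly2} together with $b_j^{-2}Z_{j-1}\le e^{y_j}Z_j$. This gives \eqref{eq:dip1}.

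Now take $n=2\nu$ and $k=\nu$, and use \eqref{eq:poly3}. If $|w^\nu P_\nu^*(w)|<8\eps$, then either $|w|^{2\nu}<8\eps$ or $|P_\nu^*(w)|^2<8\eps$. So, by \eqref{eq:poly2}, the integral in \eqref{eq:area} is at most
\[
8\pi R^2\eps Z_\nu+8\pi R^{2\nu+2}\eps\, b_\nu^{-2}Z_{\nu-1}\le C\eps\, e^{y_\nu}Z_\nu .
\]
This gives \eqref{eq:dip2}.

The map $\xi_i\mapsto e^{-hi}\xi_i$, $0\le i\le n$, sends the event $\{m_h(P_n)>\eps\}$ onto the event $\{m(P_n)>\eps\}$. Its Jacobian is $e^{-hn(n+1)}$, and it does not decrease the Gaussian density. This gives \eqref{eq:dilate}.
\end{proof}

\subsection{From the minimum modulus to the later costs}

Put $\ell=11\log\nu$, and let $N_j$ be the number of elements of $\Lambda$ that are larger than $j$.

\begin{lem}\label{lem:forward}
For every $j\in\Lambda\cup\{0\}$,
\begin{equation}\label{eq:forward}
T+\sum_{i\in\Lambda,\ i>j}(y_i-y_j)\le(N_j+1)\ell+W(y_j+\ell).
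\end{equation}
\end{lem}

\begin{proof}
Let $\eps^2=\nu^{-7}e^{-y_j}$. We claim that $\PP(m(P_j)>\eps)\ge Z_j/4$. This is clear for $j=0$. For $j\in\Lambda$ take $h=1/(4\nu^2)$. The right side of \eqref{eq:dip1} is then at most $CZ_j/\nu\le Z_j/2$, and $e^{-hj(j+1)}\ge1/2$. So the claim follows from \eqref{eq:dilate}.

If $m(P_j)>\eps$ and $|c_i|\le\eps/(2\nu)$ for all $j<i\le2\nu$, then $A_{2\nu}$ occurs. By independence and \eqref{eq:small},
\begin{align*}
\log\frac{Z_j}{Z_{2\nu}}&\le\log4+\sum_{j<i\le2\nu}\log\big(1+4\nu^9e^{y_j}b_i^2\big)\\
&\le\log4+\sum_{i\in\Lambda,\ i>j}\big(2\log b_i+y_j+\log(5\nu^9)\big)+W(y_j+\ell).
\end{align*}
On the other hand, $Z_{i-1}/Z_i\ge1$ for every $i$. Discarding these ratios for $i\le\nu$ outside $\Lambda$, we get
\[
\log\frac{Z_j}{Z_{2\nu}}\ge T+\sum_{i\in\Lambda,\ i>j}\big(2\log b_i+y_i-\log(8\nu)\big).
\]
Compare the two bounds. The terms $2\log b_i$ cancel, and $\log(40\nu^{10})\le\ell$.
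\end{proof}

\subsection{Iteration}

Inequality \eqref{eq:forward} controls only averages of the costs. To reach the last cost we use a halving argument, in the spirit of the John--Nirenberg lemma.

\begin{lem}\label{lem:iterate}
We have $T+y_\nu\le100L$.
\end{lem}

\begin{proof}
Let $\mu_k$ be the minimum of $y_j$ over the $k$ largest elements $j$ of $\Lambda\cup\{0\}$, or over all of them if there are fewer than $k$. Thus $\mu_k=0$ for $k\ge\nu+1$. We claim that
\begin{equation}\label{eq:halve}
\mu_k\le\mu_{2k}+2\ell+\frac{W(\mu_{2k}+\ell)}k .
\end{equation}
Let $j$ be an index at which the minimum $\mu_{2k}$ is attained, so that $N_j+1\le2k$. If $j$ is one of the $k$ largest elements, then $\mu_k=\mu_{2k}$. Otherwise, all terms on the left of \eqref{eq:forward} are non-negative, and $k$ of them are at least $\mu_k-\mu_{2k}$. This proves \eqref{eq:halve}.

Put $Y=100\log^2\nu$. Let $p$ and $q$ be the least non-negative integers with $2^p\ge\nu+1$ and $2^q\ell\ge W(Y)$. Since $p\le2\log\nu$, we have $(3p+1)\ell\le Y$. Downward induction using \eqref{eq:halve} gives
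\[
\mu_{2^i}\le3(p-i)\ell\qquad\text{for }q\le i\le p .
\]
If $q>p$, then $\mu_{2^q}=0$. In both cases $\mu_{2^q}+\ell\le Y$.

Apply \eqref{eq:forward} once more, at an index $j$ at which the minimum $\mu_{2^q}$ is attained. The terms of the sum are non-negative, so the sum is at least $y_\nu-y_j$; this is also true if $j=\nu$. Since $2^q\ell\le\ell+2W(Y)$,
\[
T+y_\nu\le\mu_{2^q}+2^q\ell+W(Y)\le Y+3W(Y)\le100L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:min}]
We may assume that $\eps\le1$. Take $h=\eps^{1/3}/(4\nu^2)$. By \eqref{eq:dip2} and \eqref{eq:dilate},
\[
\PP\big(m(P_{2\nu})>\eps\big)\ge\big(1-2\eps^{1/3}-C\nu^6e^{T+y_\nu}\eps^{1/3}\big)Z_{2\nu}.
\]
The event on the left is contained in $A_{2\nu}$, so Lemma \ref{lem:iterate} finishes the proof.
\end{proof}

\section{Bounds for the Conditioned Entire Function}\label{sec:cond}

Put
\[
u(z)=\log\frac{|F(z)|}{\sigma(z)},\qquad U(s)=\avg{|u|}s .
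\]

\begin{prop}\label{prp:cond}
There is an event $G\subset H$ with $\PP(G\mid H)\ge1-e^{-\sqrt\nu}$ such that, for every $s\ge0$,
\[
\Ex\big[\one_G\,e^{U(s)/36}\ \big|\ H\big]\le e^{CL}.
\]
\end{prop}

\subsection{Reduction to the Taylor polynomial}

Let $Q=F-P_{2\nu}$ and $\delta=\exp(-\frac12\nu^{2/3})$. We define
\[
G=\Big\{m(P_{2\nu})>2\delta,\quad\sum_{n\le2\nu}|\xi_n|^2\le\nu^2,\quad\|Q\|\le\delta\Big\}\subset H\cap A_{2\nu}.
\]
The tail $Q$ is independent of $A_{2\nu}$, and $\Ex\|Q\|\le\delta^2$ by \eqref{eq:tail}. Proposition \ref{prp:min}, \eqref{eq:indep} and Markov's inequality give
\[
\PP(G^c\mid A_{2\nu})\le e^{CL}(2\delta)^{1/3}+2^{2\nu+1}e^{-\nu^2/2}+\delta\le e^{-\sqrt\nu},
\]
where we used $L\le\log^7\nu$. In view of \eqref{eq:HZ},
\begin{equation}\label{eq:compare}
(1-e^{-\sqrt\nu})Z_{2\nu}\le\PP(G)\le\PP(H)\le Z_{2\nu}.
\end{equation}
In particular $\PP(G\mid H)\ge1-e^{-\sqrt\nu}$, and for every random variable $\Phi\ge0$,
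\begin{equation}\label{eq:transfer}
\Ex[\one_G\Phi\mid H]\le2\,\Ex[\one_G\Phi\mid A_{2\nu}].
\end{equation}
On $G$ we have $m(F)\ge m(P_{2\nu})/2$. Therefore
\begin{equation}\label{eq:minF}
\PP\big(G,\ m(F)\le\eps\ \big|\ H\big)\le e^{CL}\eps^{1/3},\qquad\eps>0 .
\end{equation}

\subsection{Bounds on the modulus}

We begin with the lower bound.

\begin{lem}\label{lem:lower}
For every $z\in\C$ and $0<\eta\le1$,
\[
\PP\big(G,\ |F(z)|<\eta\,\sigma(z)\ \big|\ H\big)\le e^{CL}\eta^{1/6}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:minF}, it suffices to estimate the probability of
\[
B=\{m(F)>\sqrt\eta,\ |F(z)|<\eta\,\sigma(z)\}.
\]
Let $v_n=\min(b_n,1)^2\,\bar z^{\,n}/(b_n\sigma(z))$, with $v_n=0$ if $b_n=0$. Then $\|v\|_{\ell^2}\le1$. The shift $\xi\mapsto\xi+\zeta v$ adds to $F$ the function $\zeta g$, where $g(w)=\sum b_nv_nw^n$. We have $g(z)=\sigma(z)$, and $\|g\|\le\sigma(1)\le\nu$ by the Cauchy--Schwarz inequality.

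Let $\Gamma$ be the set of points $\zeta$ of the lattice $2\eta(\mathbb Z+i\mathbb Z)$ with $|\zeta|\le\sqrt\eta/\nu$. This set is symmetric and has at least $1/(C\nu^2\eta)$ points. For $\zeta\in\Gamma$ the event $B+\zeta v$ is contained in $H$, and on it $|F(z)/\sigma(z)-\zeta|<\eta$. So these events are disjoint, and \eqref{eq:shift} yields
\[
\PP(H)\ge\sum_{\zeta\in\Gamma}\PP(B+\zeta v)\ge e^{-1}\,\#\Gamma\cdot\PP(B).
\]
Thus $\PP(B\mid H)\le C\nu^2\eta$.
\end{proof}

The upper bound is deterministic.

\begin{lem}\label{lem:upper}
On the event $G$, for every $s\ge0$,
\[
\avg{u^+}s\le C\log\nu+\log^+\frac1{m(F)}+\avg{\log^+\frac{|Q|}\sigma}s .
\]
\end{lem}

\begin{proof}
Since $\log|F|$ is harmonic on $\D$,
\[
\avg{\log^+|F|}1=\log|\xi_0|+\avg{\log^-|F|}1\le\log\nu+\log^+\frac1{m(F)} .
\]
On $G$ we have $\|F-P_\nu\|\le\nu^2+1$, and so $\avg{\log^+|P_\nu|}1\le C\log\nu+\log^+(1/m(F))$. Next,
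\[
\avg{\log^+\frac{|P_\nu|}\sigma}s\le\avg{\log^+|P_\nu|}1 .
\]
For $s\le1$ this holds because $\sigma\ge1$ and $\log^+|P_\nu|$ is subharmonic. For $s\ge1$ it holds because $\sigma(z)\ge|z|^\nu$ and $\log^+|P_\nu^*|$ is subharmonic. Finally, $b_n<1$ for $n>\nu$, so the Cauchy--Schwarz inequality gives $|P_{2\nu}-P_\nu|\le\nu\sigma$ everywhere in $\C$. It remains to write $F=P_\nu+(P_{2\nu}-P_\nu)+Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:cond}]
By Lemma \ref{lem:upper}, on $G$ we have $U(s)\le C\log\nu+\Phi_1+\Phi_2+\Phi_3$, where
\[
\Phi_1=\avg{u^-}s,\qquad\Phi_2=\log^+\frac1{m(F)},\qquad\Phi_3=\avg{\log^+\frac{|Q|}\sigma}s .
\]
Each of these satisfies $\Ex[\one_Ge^{\Phi_i/12}\mid H]\le e^{CL}$. For $\Phi_1$ this follows from Lemma \ref{lem:lower} and Jensen's inequality, and for $\Phi_2$ from \eqref{eq:minF}. For $\Phi_3$ use Jensen's inequality and \eqref{eq:transfer}, noting that $Q(z)/\sigma(z)$ is a centered Gaussian of variance at most $1$, independent of $A_{2\nu}$. H\"older's inequality completes the proof.
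\end{proof}

\subsection{A crude bound}

To take expectations over the whole of $H$, we need an estimate that is valid also outside $G$.

\begin{lem}\label{lem:crude}
For every $z\in\C$ we have $\Ex\big[e^{|u(z)|}\mid H\big]\le e^{C\nu^2}$.
\end{lem}

\begin{proof}
As in \cite{ST,Ni}, we bound $\PP(H)$ from below by letting the constant term dominate. The event $A_{2\nu}$ occurs if $|\xi_0|>1$ and $|c_n|\le1/(2\nu)$ for $1\le n\le2\nu$. By \eqref{eq:small} and \eqref{eq:compare},
\begin{equation}\label{eq:Hlow}
\PP(H)\ge e^{-S-C\nu\log\nu}.
\end{equation}

Let $g(w)=\sum_{n\notin\Lambda}c_nw^n$ and $V=1+\sum_{n\notin\Lambda}|c_n|$; both sums include $n=0$. Suppose that $H$ occurs, and let $M=\|F\|$. Harnack's inequality for $\log(M/|F|)$ gives $|F(w)|\le M^{2/3}V^{1/3}$ for $|w|\le1/2$. By Cauchy's estimates,
\[
M\le V+\sum_{n\in\Lambda}|c_n|\le V+2^{\nu+1}M^{2/3}V^{1/3}.
\]
Hence $M\le R:=8^{\nu+2}V$, and so $|c_n|\le R$ for all $n$. The joint density of $(c_n)_{n\in\Lambda}$ is at most $\pi^{-\#\Lambda}e^{-S}$. It follows that
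\[
\Ex\big[\one_He^{|u(z)|}\ \big|\ g\big]\le e^{-S}R^{2\nu}\,\Ex'e^{|u(z)|},
\]
where $\Ex'$ means that $g$ is fixed and the $c_n$, $n\in\Lambda$, are independent and uniformly distributed in the disk of radius $R$.

Let $\beta=\max_{n\in\Lambda}|z|^n$, and write $g(z)=\tau\zeta$, where $\tau^2=\Ex|g(z)|^2$ and $\zeta$ is a standard complex Gaussian. Then $\max(\beta,\tau)\le\sigma(z)\le\nu\max(\beta,\tau)$. Under $\Ex'$ we have $|F(z)-g(z)|\le\nu R\beta$. Integrating in one coefficient gives $\Ex'|F(z)|^{-1}\le2/(R\beta)$. Considering separately the cases $|g(z)|\le2\nu R\beta$ and $|g(z)|>2\nu R\beta$, we also get $\Ex'|F(z)|^{-1}\le4\nu/|g(z)|$. Altogether,
\[
\Ex'e^{|u(z)|}\le\Ex'\frac{|F(z)|}{\sigma(z)}+\Ex'\frac{\sigma(z)}{|F(z)|}\le C\nu^2R\,\big(|\zeta|+|\zeta|^{-1}\big).
\]
The last factor has a finite moment of order $3/2$. By \eqref{eq:tail} and Minkowski's inequality, $(\Ex V^p)^{1/p}\le C\nu\sqrt p$ for $p\ge1$, and so $\Ex R^{6\nu+3}\le e^{C\nu^2}$. H\"older's inequality gives $\Ex[\one_He^{|u(z)|}]\le e^{-S+C\nu^2}$. Now divide by \eqref{eq:Hlow}.
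\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The set $E$ has finite logarithmic measure by Lemma \ref{lem:E}. Let $r$ be normal. Proposition \ref{prp:cond} and Markov's inequality give
\[
\PP\big(U(s)>CL+36x\ \big|\ H\big)\le e^{-x}+e^{-\sqrt\nu},
\]
which implies \eqref{eq:main3}. The same proposition gives $\Ex[\one_GU(s)\mid H]\le CL$. Lemma \ref{lem:crude} gives $\Ex[U(s)^2\mid H]\le C\nu^4$, and hence
\[
\Ex[\one_{G^c}U(s)\mid H]\le C\nu^2e^{-\sqrt\nu/2}\le1 .
\]
The conditional law of $F$ given $H$ is invariant under rotations of the variable. Therefore
\begin{equation}\label{eq:pointwise}
\Ex\big[\,|u(z)|\ \big|\ H\big]=\Ex\big[\,U(|z|)\ \big|\ H\big]\le CL,
\end{equation}
which implies \eqref{eq:main1}. Finally, by Green's formula and \eqref{eq:EK},
\[
n_f(\varphi)-\Ex\, n_{f_r}(\varphi)=\frac1{2\pi}\int_\C u(z/r)\,\Delta\varphi(z)\,dA(z),
\]
and \eqref{eq:main2} follows from \eqref{eq:pointwise}. \qed

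\section{The Forbidden Region}\label{sec:gap}

\subsection{Proof of Theorem \ref{thm:gap}}

(a) The lower bound on $\gamma$ is part of the definition of a normal radius. For $0\le t\le\gamma-1/(2\nu)$, the bound $b_{\nu+k}\le\nu e^{-\gamma k}$ gives
\[
e^{2\nu t}\le\sigma(e^t)^2\le e^{2\nu t}\Big(\nu+1+\nu^2\sum_{k\ge1}e^{-k/\nu}\Big)\le C\nu^3e^{2\nu t}.
\]
Let $J(t)=\avg{\log|F|}{e^t}-\nu t$. By \eqref{eq:pointwise}, $\Ex[\,|J(t)|\mid H]\le CL$ for these $t$. Jensen's formula reads
\[
J(t_2)-J(t_1)=\int_{t_1}^{t_2}\big(n_f(re^t)-\nu\big)\,dt .
\]
The integrand is non-decreasing. So, for all $\eps\le t\le\gamma-\eps$,
\[
\frac{J(\eps)-J(0)}\eps\le n_f(re^t)-\nu\le\frac{J(\gamma-\eps/2)-J(\gamma-\eps)}{\eps/2}.
\]
The absolute value of each of the two outer expressions has conditional mean at most $CL/\eps$.

(b) Let $\kappa=1/\log K$ and choose $\alpha\in(\rho,\kappa)$. For large $n$ we have $a_n\le n^{-n/\alpha}$, and hence $\nu(r)\le r^\alpha$ for large $r$. Apply Lemma \ref{lem:growth} to $g(t)=\log\nu(e^t)$. Letting $\alpha\to\rho$, we see that $\mathcal G$ has lower density at least $1-\rho\log K$. If $\log r\in\mathcal G$, then \eqref{eq:hn} gives $\log(n/\nu)\le\kappa h_n$ for all $n>\nu$ with $a_n>0$. Therefore
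\[
\gamma(r)\ge\frac1\kappa\,\inf_{n>\nu}\frac{n\log(n/\nu)}{n-\nu}\ge\log K .
\]
Removing the set $E$ does not change the logarithmic density. \qed

\begin{rem*}
The zeros that gather on the boundary of the hole are equidistributed in angle. Let $1/\nu\le\eps\le\gamma/3$, let $k\ne0$ be an integer, and fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and vanishes outside $[-1,2]$. Apply \eqref{eq:main2} to $\varphi(z)=\chi(\eps^{-1}\log|z/r|)\,e^{ik\arg z}$, for which $\Ex\, n_{f_r}(\varphi)=0$. Theorem \ref{thm:gap} controls the zeros with $re^\eps<|z|\le re^{2\eps}$, and we get
\[
\Ex\Big[\,\Big|\sum_{f(z)=0,\ |z|\le re^\eps}e^{ik\arg z}\Big|\ \Big|\ H_r\Big]\le C\big(\eps^{-1}+k^2\eps\big)\log^7\nu .
\]
\end{rem*}

\subsection{Regular coefficients and sharpness}\label{sub:example}

Let $a_n=(n!)^{-1/\rho}$ with $0<\rho<\infty$, so that $\sum a_nz^n$ has order $\rho$. In this subsection the implied constants may depend on $\rho$. Stirling's formula gives $\nu\sim er^\rho$, and $b_n\ge1$ for all $n\le\nu$ by log-concavity. The ratios
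\[
\frac{b_{n+1}}{b_n}=\Big(\frac{r^\rho}{n+1}\Big)^{1/\rho}
\]
decrease with $n$, and they equal $e^{-1/\rho+o(1)}$ for $\nu\le n\le\nu+\sqrt\nu$. Since $b_{\nu+1}<1\le b_\nu$, it follows that $\gamma(r)\to1/\rho$ and that $W(y)=O(y^2)$ for $y\ge1$. Hence $L(r)=O(\log^4r)$ and all large $r$ are normal. The estimates of Theorems \ref{thm:main} and \ref{thm:gap} therefore hold for all large $r$, with $O(\log^4r)$ in place of $\log^7\nu$.

Now fix $K>e^{1/\rho}$. If $s\ge Kr$ and $r$ is large, the maximal term of $\sum a_ns^n$ has index $\lfloor s^\rho\rfloor>\nu$, so it is not affected by the truncation. Consequently
\[
\sigma_r(s)^2\le\sum_{n\ge0}a_n^2s^{2n}\le(\nu+2)\,\sigma_r(s)^2 .
\]
For $\varphi$ supported in $\{|z|\ge Kr\}$ we obtain
\[
\Ex\Big[\,\big|n_f(\varphi)-\Ex\, n_f(\varphi)\big|\ \Big|\ H_r\Big]=O(\log^4r)\,\|\Delta\varphi\|_{L^1(\C)} .
\]
Since $\Ex\, n_f(s)\sim s^\rho$, every annulus $\{Kr<|z|<K'r\}$ with fixed $K'>K$ contains, given $H_r$, a number of zeros of order $r^\rho$ with probability tending to $1$. Thus the constant $e^{1/\rho}$ in Theorem \ref{thm:gap} cannot be replaced by a larger one.

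\end{document}
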